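\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimax two-sample testing for sparse random graphs\\ of differing sizes with many communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How different must two networks be before a test can tell them apart, when their sizes differ and their vertices do not correspond? We answer this question up to constants for stochastic blockmodels with $k\le n/\log^4 n$ communities, arbitrary community sizes and connectivity, and any sparsity $\rho$. In the label-invariant $L^2$ distance, a graph on $n$ vertices contributes
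\[
\frac{\log k}{\rho n}+\frac{k\sqrt{\log k}}{\rho n^{3/2}}+\frac{k^2}{n^2}
\]
to the squared minimax separation. The distance between the two models can be estimated at the same rate. Testing thus remains possible with up to about $\rho n^{3/2}$ communities, whereas estimating either model requires $k\ll \rho^{1/2}n$. We also find the minimax separation for sparse step graphons, and give an adaptive test that has finite-sample level under every graphon. For low-rank graphs the results need only a diverging degree, with no condition on signature or eigenvalues.
\end{abstract}

\section{Introduction}

Brain networks of two species, or friendship networks of two schools, rarely have the same number of vertices and almost never come with a matching between them. One may still ask whether they follow the same model. \citet{tang} gave a nonparametric test for dense random dot product graphs. \citet{atp} extended it to generalized random dot product graphs of fixed rank and known signature whose degree grows faster than $\log^4 n$. Both papers estimate each model, align the two estimates, and then compare them.

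These works establish consistency. They do not identify the smallest detectable difference, or say how complex the models may be before testing becomes impossible. For estimation the corresponding questions are settled. \citet{glz} and \citet{ktv} showed that a blockmodel with $k$ communities on $n$ vertices, with edge probabilities at most $\rho$, can be estimated with normalized squared error
\begin{equation}\label{eq:est}
\frac{\log k}{\rho n}+\frac{k^2}{\rho n^2},
\end{equation}
and no better. This paper gives the counterpart of \eqref{eq:est} for two-sample testing. The central quantity is
\begin{equation}\label{eq:r}
r_k(n,\rho):=\frac{\log k}{\rho n}+\frac{k\sqrt{\log k}}{\rho n^{3/2}} .
\end{equation}
For graphs on $n\ge m$ vertices with sparsities $\rho_1,\rho_2$, we prove the following.
\begin{itemize}
\item For blockmodels, at every sparsity, the squared minimax separation has order $r_k(n,\rho_1)+r_k(m,\rho_2)+k^2/m^2$, capped at one. So does the minimax risk of estimating the distance between the models (Theorem \ref{thm:block}).
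\item When the labels are drawn i.i.d.\ and the smaller graph has degree at most $m^{1/4}$, the rate is $r_k(n,\rho_1)+r_k(m,\rho_2)$, capped at one, for every $k$. At higher densities we determine the risk of estimating the distance up to a factor $\sqrt{\log k}$ in one term (Theorem \ref{thm:graphon}).
\item Two networks can be compared when neither can be estimated. With degree $\sqrt n$, for instance, testing tolerates $n/\log^4 n$ communities, while estimation fails at $n^{3/4}$ (Corollary \ref{cor:threshold}).
\item The upper bounds follow from an oracle inequality for arbitrary probability matrices (Theorem \ref{thm:oracle}). It also yields a nearly optimal rate for sparse low-rank graphs (Corollary \ref{cor:rank}) and an adaptive test that is valid for all graphons (Theorem \ref{thm:exact}).
\end{itemize}
The results are information-theoretic. Like the least squares estimators behind \eqref{eq:est}, our procedure searches over all partitions of the vertices.

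Section \ref{sec:prelim} sets up the problem and defines the statistic. Section \ref{sec:main} states the results and compares them with earlier work, and Section \ref{sec:disc} lists what remains open. All proofs are in Appendix \ref{sec:proofs}.

\medskip\noindent\textbf{Notation:} For $n\times n$ matrices, $\ip FG=n^{-2}\sum_{i,j}F_{ij}G_{ij}$, $\|F\|^2=\ip FF$, $\|F\|_1=n^{-2}\sum_{i,j}|F_{ij}|$ and $\|F\|_\infty=\max_{i,j}|F_{ij}|$. For graphons $\|\cdot\|$ is the $L^2$ norm. We write $[n]=\{1,\dots,n\}$, $a\wedge b=\min(a,b)$, $a_+=\max(a,0)$, and $\TV$ for total variation distance. The letters $c,C$ denote positive constants that may change between lines. They are absolute unless we indicate otherwise.

\section{Preliminaries}\label{sec:prelim}

A \emph{kernel} is a symmetric measurable $[0,1]$-valued function of two points of a probability space. A symmetric $n\times n$ matrix with entries in $[0,1]$ is a kernel on $[n]$ with the uniform measure, and a graphon is a kernel on $[0,1]$. The following standard distance compares kernels on different spaces \citep{lovasz}.

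\begin{definition}
For kernels $F,G$ and a coupling $\pi$ of their underlying measures, let
\[
\|F-G\|_\pi^2=\iint\big(F(x,y)-G(x',y')\big)^2\,d\pi(x,x')\,d\pi(y,y'),\qquad \delta_2(F,G)=\inf_\pi\|F-G\|_\pi .
\]
\end{definition}

This distance satisfies the triangle inequality. It is the loss used for graphon estimation by \citet{ktv}.

\begin{definition}
Let $\Theta$ be a kernel on $[n]$ and $\rho\in(0,1]$. We write $A\sim\mathrm{IER}(\rho\Theta)$ if $A$ is symmetric with zero diagonal and the entries $A_{ij}$, $i<j$, are independent Bernoulli$(\rho\Theta_{ij})$. For a graphon $W$, we write $A\sim G(n,\rho W)$ if $A\sim\mathrm{IER}(\rho\Theta)$ given $\Theta_{ij}=W(\xi_i,\xi_j)1\{i\ne j\}$, where the $\xi_i$ are i.i.d.\ uniform.
\end{definition}

We consider three classes.
\begin{itemize}
\item \textbf{Blockmodels.} The class $\mathcal B_k$ consists of the matrices $\Theta_{ij}=B_{z(i)z(j)}$, where $z:[n]\to[k]$ and the symmetric matrix $B\in[0,1]^{k\times k}$ are arbitrary.
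\item \textbf{Step graphons.} The class $\mathcal W_k$ consists of the graphons $W(x,y)=B_{z(x)z(y)}$ with $z:[0,1]\to[k]$ measurable. These are blockmodels with i.i.d.\ labels.
\item \textbf{Low-rank graphons.} The class $\mathcal R_d$ consists of the graphons of rank at most $d$. It contains the generalized random dot product graphs $W(x,y)=X(x)^\top I_{p,q}X(y)$ with $p+q\le d$ \citep{grdpg}.
\end{itemize}
Let $e_k(\Theta)$ and $e_k(W)$ be the $\|\cdot\|$-distances from $\Theta$ to $\mathcal B_k$ and from $W$ to $\mathcal W_k$.

We observe independent graphs $A_1,A_2$ on $n\ge m$ vertices, with known sparsities $\rho_1,\rho_2$ and unknown kernels. Writing $\delta$ for the $\delta_2$ distance between the two kernels, we test
\[
H_0:\delta=0\qquad\text{against}\qquad H_A:\delta\ge\eps .
\]
Two graphons have $\delta=0$ exactly when they generate the same random graph at every size \citep[Chapter 13]{lovasz}. So $H_0$ is the hypothesis of equality in distribution studied by \citet{atp}.

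Fix $\eta\in(0,1)$. For a class $\mathcal C$ containing both kernels, the \emph{minimax separation} $\eps^*(\mathcal C)$ is the infimum of those $\eps$ for which some test has worst-case type I and type II errors summing to at most $\eta$. The \emph{minimax risk} for the distance is $R^*(\mathcal C)=\inf_{\hat\delta}\sup\E(\hat\delta-\delta)^2$. Rejecting when $\hat\delta\ge\eps/2$ and applying Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\eps^*(\mathcal C)^2\le (8/\eta)\,R^*(\mathcal C).
\end{equation}

\subsection{A Distance Estimator}\label{sec:stat}

Fix $2\le k\le m$, and consider first one graph $A$ with $n$ vertices and sparsity $\rho$. Put
\[
Y=A/\rho,\qquad H=n\log k,\qquad \omega=\frac{2}{\rho n^2},\qquad \mu=\frac14\wedge\frac{\sqrt H}{k}.
\]
A labeling $z:[n]\to[k]$ with class sizes $n_a$ divides the vertex pairs into \emph{cells} $c=\{a,b\}$, where $a$ and $b$ are nonempty classes. Let $N_c$ be the number of edges in cell $c$. Put $\Lambda_c=\rho n_an_b$ if $a\neq b$, and $\Lambda_c=\rho n_a^2/2$ if $a=b$. Let $L_c=\Lambda_c/\mu$. Define
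\begin{equation}\label{eq:Q}
Q(z)=\omega\sum_c\frac{2}{\Lambda_c}\sum_{j=0}^{N_c-1}(j\wedge L_c),\qquad \hat z\in\operatorname*{arg\,max}_z Q(z),
\end{equation}
with ties broken by a fixed rule. Without the cap $L_c$, the summand would be $N_c(N_c-1)/\Lambda_c$, the usual debiased square of a count. Let $\hat Y$ be the $n\times n$ matrix equal to $(N_c\wedge L_c)/\Lambda_c$ on each cell of $\hat z$.

Apply this construction to both graphs, using subscripts $1$ and $2$. Let $\mathcal P(z_1,z_2)$ be the set of couplings $\pi$ of the uniform measures on $[n]$ and $[m]$ for which $\pi(i,i')$ depends only on $(z_1(i),z_2(i'))$. For an $n\times n$ matrix $F$ and an $m\times m$ matrix $G$, write
\[
\ip FG_{\pi,\pi'}=\sum_{i,i',j,j'}\pi(i,i')\pi'(j,j')F_{ij}G_{i'j'} .
\]
Our statistic is
\[
\hat\delta_k=1\wedge\min_{\pi\in\mathcal P(\hat z_1,\hat z_2)}\sqrt{T(\pi,\pi)_+},\qquad
T(\pi,\pi')=Q_1(\hat z_1)+Q_2(\hat z_2)-2\ip{\hat Y_1}{Y_2}_{\pi,\pi'} .
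\]

\section{Optimal Hypothesis Testing}\label{sec:main}

With $r_k$ as in \eqref{eq:r}, set
\[
s_k=r_k(n,\rho_1)+r_k(m,\rho_2),\qquad \Delta_k=s_k+\frac{k^2}{m^2}.
\]
Our first result makes no assumption on the two probability matrices.

\begin{theorem}\label{thm:oracle}
Let $A_1\sim\mathrm{IER}(\rho_1\Theta_1)$ and $A_2\sim\mathrm{IER}(\rho_2\Theta_2)$ be independent, and let $2\le k\le m$. With probability at least $1-C/m$,
\begin{equation}\label{eq:oracle}
\big(\hat\delta_k-\delta_2(\Theta_1,\Theta_2)\big)^2\le C\big(\Delta_k+e_k(\Theta_1)^2+e_k(\Theta_2)^2\big).
\end{equation}
There is also an estimator $\hat\delta$, not depending on $k$, that satisfies \eqref{eq:oracle} for all $k\ge2$ at once with probability at least $1-C(\log m)/m$.
\end{theorem}

The bound is attained over blockmodels. From here on in this section, $c$, $C$, $m_0$ and the constants implicit in $\asymp$ may depend on $\eta$.

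\begin{theorem}\label{thm:block}
Let $n\ge m\ge m_0$ and $2\le k\le m/\log^4m$. For all $\rho_1,\rho_2\in(0,1]$,
\[
\eps^*(\mathcal B_k)^2\asymp R^*(\mathcal B_k)\asymp 1\wedge\Delta_k .
\]
\end{theorem}

With i.i.d.\ labels the community proportions fluctuate too. In sparse graphs this does not affect the rate.

\begin{theorem}\label{thm:graphon}
Let $n\ge m\ge m_0$.
\begin{enumerate}
\item[(i)] If $m\rho_2\le m^{1/4}$, then $\eps^*(\mathcal W_k)^2\asymp R^*(\mathcal W_k)\asymp 1\wedge s_k$ for every $k\ge2$.
\item[(ii)] For all $\rho_1,\rho_2\in(0,1]$ and $2\le k\le m/\log^4m$, we have $\eps^*(\mathcal W_k)^2\ge c(1\wedge s_k)$ and
\[
c\bigg(1\wedge\Big(s_k+\sqrt{\frac{k}{m\log k}}\,\Big)\bigg)\le R^*(\mathcal W_k)\le C\bigg(1\wedge\Big(s_k+\sqrt{\frac km}\,\Big)\bigg).
\]
\end{enumerate}
\end{theorem}

Together the two theorems determine how many communities a test can handle.

\begin{corollary}\label{cor:threshold}
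Let $n=m\to\infty$, $\rho_1=\rho_2=\rho$ and $2\le k\le n/\log^4n$. For either $\mathcal B_k$ or $\mathcal W_k$, the minimax separation tends to zero if and only if
\[
\log k=o(\rho n)\qquad\text{and}\qquad k\sqrt{\log k}=o(\rho n^{3/2}).
\]
\end{corollary}

For comparison, uniformly consistent estimation of a graphon in $\mathcal W_k$ in the same distance requires $k=o(\rho^{1/2}n)$ \citep{ktv,ms}. We next return to low-rank graphs.

\begin{corollary}\label{cor:rank}
Let $d\ge2$, $1\le D\le n\rho_1\wedge m\rho_2$ and $(9D)^{d+2}\le m$. Then
\[
\eps^*(\mathcal R_d)^2\le C\,\frac{d\log(9D)}{D}.
\]
If $D=n\rho_1\wedge m\rho_2$, then also $\eps^*(\mathcal R_d)^2\ge c/D$.
\end{corollary}

For fixed $d$, uniformly consistent testing over $\mathcal R_d$ is therefore possible as soon as both degrees diverge, however slowly. The signature may be unknown, and the eigenvalues may be repeated or arbitrarily small.

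\subsection{Interpretation}

The term $\log k/(\rho n)$ is the cost of not knowing the labels, and it also appears in \eqref{eq:est}. The second term of \eqref{eq:est} is the cost of estimating $k^2$ connection probabilities, which a test does not have to pay. The $k^2$ debiased squares in $Q(z)$ have a total fluctuation of order $\omega k$. Maximizing over $e^{H}$ labelings inflates this to $\omega k\sqrt H$. That is the second term of $r_k$, and it is the geometric mean of the two terms in \eqref{eq:est}.

The term $k^2/m^2$ arises from communities with a single vertex. The edges among them carry one observation per parameter, so a random $\{0,1\}$-valued pattern there cannot be told from a constant.

The proof also shows that averaging the true matrix $\Theta$ over the cells of $\hat z$ loses only $O(r_k+k^2/n^2)$ in squared norm (Lemma \ref{lem:cluster}). A good partition can thus be found even when a typical cell contains no edge at all. The cap in \eqref{eq:Q} is needed in this regime. It stops the search from inflating $Q$ by placing a vertex in one class and its neighbours in another.

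\subsection{An Exact Test}

Thresholding $\hat\delta_k$ controls the level only when the graphons are close to $\mathcal W_k$. Sample splitting removes this requirement. Fix $K\ge2$ with $m\ge 2K$, and let $\rho_0=\rho_1\wedge\rho_2$.
\begin{enumerate}
\item From each graph take $K$ induced subgraphs on fixed disjoint sets of $\lfloor m/K\rfloor$ vertices.
\item In the subgraphs of $A_i$, keep each edge independently with probability $\rho_0/\rho_i$.
\item For each pair of the $2K$ subgraphs, compute $\hat\delta$ in both orders and average the two values.
\item Reject if every value for a pair from the same graph is strictly smaller than every value for a pair from different graphs.
\end{enumerate}

\begin{theorem}\label{thm:exact}
Let $A_1\sim G(n,\rho_1W_1)$ and $A_2\sim G(m,\rho_2W_2)$ be independent, for arbitrary graphons. If $\delta_2(W_1,W_2)=0$, the test rejects with probability at most $2/\binom{2K}{K}$. It rejects with probability at least $1-\eta$ if $m\ge m_0$ and
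\[
\delta_2(W_1,W_2)^2\ge C\inf_{k\ge2}\Big\{r_k(m,\rho_0)+\sqrt{k/m}+e_k(W_1)^2+e_k(W_2)^2\Big\},
\]
where $C$ and $m_0$ depend only on $\eta$ and $K$.
\end{theorem}

The choice $K=4$ gives level $1/35$. If $n\asymp m$, or if the smaller graph is also the sparser, the test attains the rate of Theorem \ref{thm:graphon}(i) for all $k$ simultaneously.

\subsection{Relation to Previous Results}

When the vertices are matched, minimax rates for two-sample testing were found by \citet{gho20} and \citet{csdb}. For unmatched vertices, \citet{tang} and \citet{atp} treat fixed rank, and \citet{nguen} test blockmodels by estimating and matching their connectivity matrices. \citet{gho17} and \citet{shao} compare chosen network statistics, so their power is measured through those statistics. \citet{dan} finds the number of unaligned graphs needed to detect a planted two-block difference. \citet{kw} study the estimation of Gromov--Wasserstein distances, of which $\delta_2$ is an analogue, when the points themselves are observed. We know of no earlier matching upper and lower bounds for unmatched networks with a growing number of communities.

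Several of our ingredients have precedents. A threshold of the form $\log k+\sqrt{k\log k/\alpha}$, with $\alpha$ the ratio of sample size to dimension, was obtained by \citet{bmvvx} for detecting Gaussian mixtures. It is the closest analogue of \eqref{eq:r}. For fixed $k$, detection thresholds for blockmodels that grow like $\log k$ appear in \citet{bmnn}, and the second moment method for two blocks goes back to \citet{mns}. Debiased squared counts are standard in distribution testing \citep{cdvv}. The sampling error $\sqrt{k/m}$ is from \citet{ktv}, the adaptation step is that of \citet{lepski}, and splitting vertices to obtain an exact permutation test is used by \citet{dan}.

The new steps are the uniform control of the capped statistic \eqref{eq:Q} for unbalanced partitions with nearly empty cells, the treatment of fractional alignments between graphs of unequal size and noise level, and two lower bounds that hold uniformly in $k$.

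\section{Discussion}\label{sec:disc}

We have determined the minimax rate for comparing two blockmodels without vertex correspondence, and shown that in sparse graphs with many communities it is polynomially faster than the estimation rate. Three questions remain open.

First, suppose that the labels are i.i.d.\ and the graphs are denser than in Theorem \ref{thm:graphon}(i). We then know the risk for the distance up to a factor $\sqrt{\log k}$, but we do not determine the separation for the exact null $\delta=0$ when $k$ grows. By analogy with closeness testing of discrete distributions, the term $\sqrt{k/m}$ may be reducible for that problem.

Second, our statistic takes exponential time to compute, and for this reason we report no simulations. We do not know the best rate achievable in polynomial time.

Third, we treat the sparsity factors as known, and we have not identified the leading constants.

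\appendix
\section{Proofs of Main Results}\label{sec:proofs}

We first state the lemmas and deduce the theorems from them. The corollaries are proved in Section \ref{sec:cors}, and the lemmas in Sections \ref{sec:cluster}--\ref{sec:aux}.

In the first two lemmas $A\sim\mathrm{IER}(\rho\Theta)$, where $\Theta$ has zero diagonal and $2\le k\le n$. We use the notation of Section \ref{sec:stat}, and put $E=Y-\Theta$ and $r=r_k(n,\rho)$. Since $r=\omega(H+k\sqrt H)/2$,
\begin{equation}\label{eq:mu}
\omega\,(k^2\mu+H/\mu)\le Cr .
\end{equation}
Let $\Pi_z$ be the orthogonal projection that averages a matrix over each rectangle $z^{-1}(a)\times z^{-1}(b)$.

\begin{lemma}\label{lem:linear}
Let $\mathcal F$ be a fixed family of at most $2k^{13n}$ matrices. With probability at least $1-4e^{-H}$, every $F\in\mathcal F$ satisfies $|\ip FE|\le C(\|F\|\sqrt{\omega H}+\|F\|_\infty\,\omega H)$.
\end{lemma}

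\begin{lemma}\label{lem:cluster}
Let $G=Q(\hat z)-\|\Theta\|^2-2\ip\Theta E$. With probability at least $1-C/n$,
\[
\|\Theta-\Pi_{\hat z}\Theta\|^2+|G|\le C\Big(e_k(\Theta)^2+r+\frac{k^2}{n^2}\Big),\qquad
\|\hat Y-\Pi_{\hat z}\Theta\|^2\le \frac{Cr}{\mu},\qquad \|\Pi_{\hat z}Y-\hat Y\|_1\le Cr .
\]
\end{lemma}

The next two lemmas hide a block structure in an Erd\H os--R\'enyi graph. Let $P_0$ be the law $G(n,\rho/2)$.

\begin{lemma}\label{lem:low1}
For each $\kappa>0$ there is $c_\kappa>0$ with the following property. For every $k\ge2$ there is a symmetric $\{\pm1\}$-valued function $\Phi$ on $[0,1]^2$ with at most $k$ steps such that $\TV(G(n,\rho(\frac12+\eps\Phi)),P_0)\le\kappa$ whenever $\eps^2\le\frac14\wedge\frac{c_\kappa\log k}{\rho n}$.
\end{lemma}

\begin{lemma}\label{lem:low2}
Let $\sqrt{n\log n}\le q\le n/(4\log^4n)$. Divide $[n]$ into two sides in any way. Draw independent uniform labels $z_i\in[q]$, signs $\sigma_i\in\{\pm1\}$, and a matrix $V\in\{\pm1\}^{q\times q}$. Put $\Phi_{ij}=\Phi_{ji}=\sigma_i\sigma_jV_{z_iz_j}$ for $i$ on the first side and $j$ on the second, and $\Phi_{ij}=0$ within a side. If
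\[
\eps^2\le\frac14\wedge\frac{q\sqrt{\log n}}{64\rho n^{3/2}},
\]
then the law of $\mathrm{IER}(\rho(\frac12+\eps\Phi))$, averaged over $\Phi$, is within $o(1)$ of $P_0$ in total variation. The $o(1)$ is uniform in $q$, $\rho$, $\eps$ and the sides.
\end{lemma}

The last two lemmas concern the sampling of the labels.

\begin{lemma}\label{lem:sample}
If $\Theta$ is the $n\times n$ matrix sampled from a graphon $W$, then
$\E[e_k(\Theta)^2+\delta_2(\Theta,W)^2]\le C(e_k(W)^2+\sqrt{k/n})$.
\end{lemma}

\begin{lemma}\label{lem:rigid}
For all large $k$ there is a symmetric $B\in\{0,1\}^{k\times k}$ with the following property. Let $W_p$ be the step graphon with values $B$ and step sizes $p$, and let $u$ be uniform on $[k]$. Then $\frac1{40}\|p-u\|_{\ell^1}\le\delta_2(W_p,W_u)^2\le\|p-u\|_{\ell^1}$ for every probability vector $p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
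Setting the diagonals of $\Theta_1,\Theta_2$ to zero changes $\delta$ and each $e_k$ by at most $2m^{-1/2}\le C\sqrt{\Delta_k}$. We may therefore assume that the diagonals vanish. Put $R=\Delta_k+e_k(\Theta_1)^2+e_k(\Theta_2)^2$, write $\Pi_i=\Pi_{\hat z_i}$, and let $r^{(1)}=r_k(n,\rho_1)$ and $r^{(2)}=r_k(m,\rho_2)$.

\emph{Step 1: a decomposition.} For $\pi,\pi'\in\mathcal P(\hat z_1,\hat z_2)$ define
\[
d(\pi,\pi')^2=\sum_{i,i',j,j'}\pi(i,i')\pi'(j,j')\big(\Theta_{1,ij}-\Theta_{2,i'j'}\big)^2=\|\Theta_1\|^2+\|\Theta_2\|^2-2\ip{\Theta_1}{\Theta_2}_{\pi,\pi'} .
\]
For a matrix $F$ indexed by the vertices of one graph, let $F^{\pi,\pi'}$ be its conditional expectation, under $\pi\otimes\pi'$, given the pair of vertices in the other graph. The pairing $\ip\cdot\cdot_{\pi,\pi'}$ is unchanged if $\Pi_1$ is applied to its first argument. Substituting $Y_i=\Theta_i+E_i$ therefore gives
\begin{align}
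T(\pi,\pi')-d(\pi,\pi')^2={}&G_1+G_2+2\ip{\Pi_1Y_1-\hat Y_1}{\Theta_2}_{\pi,\pi'}\notag\\
&+2\ip{\Theta_1-\Theta_2^{\pi,\pi'}}{E_1}+2\ip{\Theta_2-\Theta_1^{\pi,\pi'}}{E_2}\label{eq:dec}\\
&-2\ip{(\hat Y_1-\Pi_1\Theta_1)^{\pi,\pi'}}{E_2}.\notag
\end{align}
By Lemma \ref{lem:cluster}, the first line on the right is at most $CR$ in absolute value.

\emph{Step 2: extreme couplings.} The set $\mathcal P(z_1,z_2)$ is affinely isomorphic to a transportation polytope of size at most $k\times k$. An extreme point is determined by its support, which has fewer than $2k$ entries. Hence there are at most $(k^2+1)^{2k}\le k^{6k}$ extreme points.

Condition on $A_2$, which fixes $\hat z_2$. Let $z_1$ range over all labelings and $\pi,\pi'$ over the extreme points of $\mathcal P(z_1,\hat z_2)$. This produces at most $k^{n+12k}\le k^{13n}$ matrices $\Theta_1-\Theta_2^{\pi,\pi'}$. Each has entries in $[-1,1]$ and, by Jensen's inequality, norm at most $d(\pi,\pi')$. Lemma \ref{lem:linear} bounds the first term on the second line of \eqref{eq:dec} by $C(d(\pi,\pi')\sqrt R+R)$.

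Now condition on $A_1$ and let $z_2$ vary. The other term on the second line has the same bound. The matrices $(\hat Y_1-\Pi_1\Theta_1)^{\pi,\pi'}$ form a second family of at most $k^{13m}$ members. Their entries are at most $1/\mu_1$ in absolute value, and their squared norms are at most $Cr^{(1)}/\mu_1$ by Lemma \ref{lem:cluster}. Since $n\ge m$ we have $\mu_1\ge\mu_2$, so $\omega_2H_2/\mu_1\le Cr^{(2)}$ by \eqref{eq:mu}. Lemma \ref{lem:linear} bounds the third line by
\[
C\Big(\sqrt{r^{(1)}\omega_2H_2/\mu_1}+\omega_2H_2/\mu_1\Big)\le CR .
\]
Thus, with probability at least $1-C/m$, all extreme $\pi,\pi'\in\mathcal P(\hat z_1,\hat z_2)$ satisfy
\begin{equation}\label{eq:loc}
|T(\pi,\pi')-d(\pi,\pi')^2|\le C\big(d(\pi,\pi')\sqrt R+R\big).
\end{equation}

\emph{Step 3: all couplings.} Both $T$ and $d^2$ are affine in each argument, and the square root is concave. Writing $\pi$ and $\pi'$ as convex combinations of extreme points extends \eqref{eq:loc} to all pairs. It follows that $|\sqrt{T(\pi,\pi)_+}-d(\pi,\pi)|\le C\sqrt R$ for every $\pi\in\mathcal P(\hat z_1,\hat z_2)$.

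Let $\ell_i=\|\Theta_i-\Pi_i\Theta_i\|$, which is at most $C\sqrt R$. The infimum defining $\delta_2(\Pi_1\Theta_1,\Pi_2\Theta_2)$ is attained in $\mathcal P(\hat z_1,\hat z_2)$, because the cost depends only on the induced coupling of classes. By the triangle inequality,
\[
\delta\le\min_\pi d(\pi,\pi)\le\delta_2(\Pi_1\Theta_1,\Pi_2\Theta_2)+\ell_1+\ell_2\le\delta+2\ell_1+2\ell_2 .
\]
This proves \eqref{eq:oracle}.

\emph{Step 4: adaptation.} Let $\mathcal K$ be the powers of two in $[2,m]$, and let $b_k=e_k(\Theta_1)+e_k(\Theta_2)\le1$. With probability at least $1-C(\log m)/m$, we have $|\hat\delta_k-\delta|\le C_0(\sqrt{\Delta_k}+b_k)$ for all $k\in\mathcal K$, where $C_0$ is absolute. Let $\hat k$ be the least $k\in\mathcal K$ such that $|\hat\delta_k-\hat\delta_l|\le6C_0\sqrt{\Delta_l}$ for all $l\ge k$ in $\mathcal K$. Set $\hat\delta=\hat\delta_{\hat k}$.

Let $k_*$ be the least $k\in\mathcal K$ with $b_k\le2\sqrt{\Delta_k}$. It exists because $\Delta_k>1/4$ when $k>m/2$. As $b_k$ decreases and $\Delta_k$ increases, we get $\hat k\le k_*$ and $|\hat\delta-\delta|\le9C_0\sqrt{\Delta_{k_*}}$. Finally, note that $\Delta_{2k}\le4\Delta_k$. So $\Delta_{k_*}\le4\Delta_k$ if $k\ge k_*/2$, while $\Delta_{k_*}\le4\Delta_{k_*/2}\le b_{k_*/2}^2\le b_k^2$ if $2\le k<k_*/2$.
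\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Since $|\hat\delta_k-\delta|\le1$ and $1/m\le C\Delta_k$, Theorem \ref{thm:oracle} gives $R^*\le C(1\wedge\Delta_k)$. By \eqref{eq:cheb} it remains to bound $\eps^*$ from below.

Under the null, take both kernels equal to $1/2$. Under the alternative, keep one kernel equal to $1/2$ and draw the other at random from $\mathcal B_k$. If the resulting graph is within $(1-\eta)/2$ of the Erd\H os--R\'enyi law in total variation, then the two errors of any test sum to more than $\eta$. It suffices to treat the five terms of $\Delta_k$ one at a time.

For the term $\log k/(\rho n)$ of either graph, take $\Theta_{ij}=\frac12+\eps\Phi(\xi_i,\xi_j)$ with $\Phi$ from Lemma \ref{lem:low1}. This matrix is at distance exactly $\eps$ from the constant $1/2$.

Next consider the term $k\sqrt{\log k}/(\rho n^{3/2})$ of either graph, writing $n$ for the size of that graph. If $k<4\sqrt{n\log n}+4$, this term is at most a constant times the previous one. Otherwise apply Lemma \ref{lem:low2} with $q=\lfloor k/4\rfloor$ and sides as equal as possible. The matrix $\frac12+\eps\Phi$ has at most $4q\le k$ blocks, and its squared distance from $1/2$ is at least $\eps^2/3$.

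For the term $k^2/m^2$ we may assume $k\ge3$. Make $k-1$ vertices of the second graph singleton communities. Fill the off-diagonal entries among them symmetrically with independent fair bits, and let all other entries equal $1/2$. The graph then has exactly the null law, and $\delta^2=(k-1)(k-2)/(4m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphon}]
Condition on the latent variables and apply Theorem \ref{thm:oracle}. With Lemma \ref{lem:sample} and the triangle inequality, this gives, for arbitrary graphons and $2\le k\le m$,
\begin{equation}\label{eq:gr}
\E\big(\hat\delta_k-\delta_2(W_1,W_2)\big)^2\le C\Big(s_k+\sqrt{k/m}+e_k(W_1)^2+e_k(W_2)^2\Big).
\end{equation}
The upper bound in (ii) follows.

The bound $\eps^*(\mathcal W_k)^2\ge c(1\wedge s_k)$ uses the first two alternatives of the previous proof. The first is already a step graphon. In the second, let each vertex choose its side uniformly at random. Given $V$, this defines a graphon in $\mathcal W_{4q}$ at squared distance $\eps^2/2$ from $1/2$, and Lemma \ref{lem:low2} applies conditionally on the sides.

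For (ii) it remains to show $R^*\ge c\sqrt{k/(m\log k)}$. Suppose first that $k$ is bounded. Take $W_1=1_{[0,1/2]^2}$ and $W_2=1_{[0,t]^2}$, where $t$ is either $1/2$ or $1/2+c/\sqrt m$. For small $c$ the two laws of the labels are close in total variation, while $\delta^2$ is either $0$ or at least $c/\sqrt m$. This gives the claim.

For large $k$ we use the lower bound for tolerant uniformity testing of \citet[Theorem 1]{cjkl}. For small $\eps_1<\eps_2$, it states that distinguishing $\|p-u\|_{\ell^1}\le\eps_1$ from $\|p-u\|_{\ell^1}>\eps_2$ with probability $4/5$ requires at least $c(k/\log k)(\eps_1/\eps_2^2)^2$ samples from $p$. Take $\eps_1=\eps_2/160$, and let $W_1=W_u$ and $W_2=W_p$ as in Lemma \ref{lem:rigid}. Both graphs can be simulated from $m$ samples of $p$. In the two cases we have $\delta\le\sqrt{\eps_1}$ and $\delta\ge2\sqrt{\eps_1}$ respectively, so an estimator with risk below $\eps_1/20$ would solve the testing problem. This is impossible when $\eps_2$ is a small multiple of $\sqrt{k/(m\log k)}$.

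For (i), the assumption $m\rho_2\le m^{1/4}$ gives
\[
r_k(m,\rho_2)\ge c\,m^{-1/4}(1+k/\sqrt m)\ge c\sqrt{k/m}.
\]
So (i) follows from (ii) and \eqref{eq:cheb} when $k\le m/\log^4m$. At $k=\lfloor m/\log^4m\rfloor$ we already have $s_k\ge1$, and the classes $\mathcal W_k$ increase with $k$. This covers larger $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Under the null the $2K$ subgraphs are i.i.d. For each of the $\binom{2K}K/2$ unordered splits into two groups of size $K$, consider the event that all within-group values are smaller than all between-group values. These events have equal probability. They are also disjoint. Indeed, for two distinct splits, some pair lies within a group of the first and across the second, and some other pair does the reverse. This proves the bound on the level.

For the power, we may restrict the infimum to $k\le\lfloor m/K\rfloor$, since for larger $k$ the condition is vacuous once $C$ is large. Let $\psi$ be the infimum. Apply the second part of Theorem \ref{thm:oracle}, Lemma \ref{lem:sample} and Markov's inequality to each ordered pair of subgraphs. With probability at least $1-\eta$, all within-graph values are at most $C'\sqrt\psi$ and all between-graph values are at least $\delta_2(W_1,W_2)-C'\sqrt\psi$, where $C'$ depends only on $\eta$ and $K$.
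\end{proof}

\subsection{Proofs of Corollaries}\label{sec:cors}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
By Theorem \ref{thm:block}, Theorem \ref{thm:graphon}(ii) and \eqref{eq:cheb}, both squared separations lie between $c(1\wedge s_k)$ and $C(s_k+\log^{-2}n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
The rows $W(x,\cdot)$ of a graphon in $\mathcal R_d$ lie in the unit ball of a $d$-dimensional subspace of $L^2$. They can be split into at most $k=\lfloor(9D)^{d/2}\rfloor$ sets of diameter at most $2D^{-1/2}$. Averaging $W$ over these sets, in one variable and then in the other, shows that $e_k(W)\le4D^{-1/2}$. The assumption on $m$ gives $k\le\sqrt m$ and $\sqrt{k/m}\le1/D$, and hence $s_k\le C\log k/D$. The upper bound now follows from \eqref{eq:gr} and \eqref{eq:cheb}.

For the lower bound, apply Lemma \ref{lem:low1} with $k=2$ to the graph of smaller degree. The resulting graphon has rank at most two.
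\end{proof}

\subsection{Proof of the Partition Bound (Lemma \ref{lem:cluster})}\label{sec:cluster}

We begin with a single cell. The point of the next lemma is that its bounds hold however small $\Lambda$ is.

\begin{lemma}\label{lem:cell}
Let $0<\mu\le1/4$, $\Lambda>0$ and $L=\Lambda/\mu$. Let $N$ be a sum of independent Bernoulli variables with success probabilities at most $\rho$, and suppose $\lambda=\E N\le\Lambda$. Put
\[
h=2\sum_{j=0}^{N-1}(j\wedge L)-2\lambda N+\lambda^2,\qquad Z=\frac{(N-\lambda)^2}{L}\wedge|N-\lambda| .
\]
Then:
\begin{enumerate}
\item[(a)] $(N\wedge L-\lambda)^2\le LZ$ and $(N-L)_+\le2Z$;
\item[(b)] $\E e^{Z/10}\le e^{C\mu}$ and $\E e^{h/(50L)}\le e^{C\mu^2}$;
\item[(c)] $\E h\ge-(\rho+C\mu)\Lambda$ and $\E h^2\le C\Lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $L\ge4\lambda$. Part (a) holds because $|N\wedge L-\lambda|\le|N-\lambda|\wedge L$, and because $N>L$ implies $N-\lambda\ge L/2$.

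Let $h_0=(N-\lambda)^2-N$. If the success probabilities are $p_e$, then $\E h_0=-\sum_ep_e^2\in[-\rho\Lambda,0]$. Moreover,
\begin{equation}\label{eq:h0}
0\le h_0-h=2\sum_{j<N}(j-L)_+\le (N-L)_+^2\wedge \big(N(N-1)1\{N>L\}\big).
\end{equation}
Hence $\E h\le0$ and $-N\le h\le(N-\lambda)^2$. We also have $h\le5LZ$. This is immediate if $|N-\lambda|\le L$. Otherwise $Z=N-\lambda>L$, and $h\le2LN+\lambda^2\le2LZ+3L\lambda\le5LZ$.

We claim that
\begin{equation}\label{eq:mom}
\E[(N-\lambda)^2e^{Z/10}]\le C\lambda,\qquad \E[h^2e^{Z/10}]\le C\lambda^2 .
\end{equation}
If $\lambda\le1$, sum over the values of $N$, using $\p(N=j)\le\lambda^j/j!$, $Z\le N+1$ and $|h|\le N(N-1)+2\lambda N+\lambda^2$. If $\lambda>1$, Bernstein's inequality gives
\[
\p(|N-\lambda|\ge y)\le2\exp\big(-\tfrac38\big((y^2/\lambda)\wedge y\big)\big).
\]
Thus $\E e^{Z/5}\le C$, $\E(N-\lambda)^4\le C\lambda^2$ and $\E h^4\le C\lambda^4$, and the Cauchy--Schwarz inequality gives \eqref{eq:mom}.

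For (b), use $\lambda/L\le\mu$. The inequality $e^x\le1+xe^x$ gives $\E e^{Z/10}\le1+C\lambda/L$. The inequality $e^x\le1+x+x^2e^{x_+}$, together with $\E h\le0$ and $h/(50L)\le Z/10$, gives $\E e^{h/(50L)}\le1+C\lambda^2/L^2$.

The second bound in (c) is contained in \eqref{eq:mom}. For the first, \eqref{eq:h0} gives
\[
\E(h_0-h)\le\E[N(N-1)e^{N-L}]\le e^2\lambda^2e^{(e-1)\lambda-L}\le e^2\mu^2L^2e^{-L/2}\le C\mu^2L=C\mu\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
For a labeling $z$, define $\lambda_c,h_c,Z_c$ from the count $N_c$ as in Lemma \ref{lem:cell}. Cell $c$ covers a fraction $\omega\Lambda_c$ of $[n]^2$. On it, $\Pi_z\Theta$ equals $\lambda_c/\Lambda_c$ and $\Pi_zY$ equals $N_c/\Lambda_c$. Therefore
\[
Q(z)=\|\Pi_z\Theta\|^2+2\ip{\Pi_z\Theta}E+S(z),\qquad S(z)=\omega\sum_c\frac{h_c}{\Lambda_c}=\frac\omega\mu\sum_c\frac{h_c}{L_c}.
\]
Writing $\ell(z)=\|\Theta-\Pi_z\Theta\|$, this becomes
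\begin{equation}\label{eq:Qz}
Q(z)-\|\Theta\|^2-2\ip\Theta E=-\ell(z)^2-2\ip{\Theta-\Pi_z\Theta}E+S(z).
\end{equation}
There are $e^H$ labelings, and each has at most $k^2$ cells, with independent counts. Combine Lemma \ref{lem:cell}(b) with Markov's inequality, a union bound and \eqref{eq:mu}. With probability at least $1-2e^{-H}$, every $z$ satisfies
\begin{equation}\label{eq:unif}
S(z)\le C\frac\omega\mu(k^2\mu^2+H)\le Cr,\qquad \omega\sum_cZ_c\le C\omega(k^2\mu+H)\le Cr .
\end{equation}
By Lemma \ref{lem:linear}, with probability at least $1-4e^{-H}$, every $z$ also satisfies $2|\ip{\Theta-\Pi_z\Theta}E|\le\ell(z)^2/2+Cr$. Evaluating \eqref{eq:Qz} at $\hat z$ then gives
\[
G\le-\tfrac12\ell(\hat z)^2+Cr .
\]

Let $z_*$ be a fixed labeling with $\ell(z_*)=e_k(\Theta)$. By Lemma \ref{lem:cell}(c),
\[
\E S(z_*)\ge-\omega k^2(\rho+C\mu)\ge-2k^2/n^2-Cr,\qquad \operatorname{Var}S(z_*)\le C\omega^2k^2\le Cr^2/H .
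\]
By Chebyshev's inequality, $S(z_*)\ge-2k^2/n^2-Cr$ with probability at least $1-C/H$. Since $Q(\hat z)\ge Q(z_*)$, evaluating \eqref{eq:Qz} at $z_*$ gives
\[
G\ge-\tfrac32e_k(\Theta)^2-2k^2/n^2-Cr .
\]
The two bounds on $G$ prove the first assertion. The other two follow from Lemma \ref{lem:cell}(a) and \eqref{eq:unif}, because
\[
\|\hat Y-\Pi_{\hat z}\Theta\|^2=\frac\omega\mu\sum_c\frac{(N_c\wedge L_c-\lambda_c)^2}{L_c},\qquad \|\Pi_{\hat z}Y-\hat Y\|_1=\omega\sum_c(N_c-L_c)_+ .\qedhere
\]
\end{proof}

\subsection{Proofs of the Lower Bounds (Lemmas \ref{lem:low1} and \ref{lem:low2})}

Let $P$ be the law of $\mathrm{IER}(\rho(\frac12+\eps\Phi))$ averaged over a random $\Phi$, and let $\Phi'$ be an independent copy of $\Phi$. A direct computation gives
\begin{equation}\label{eq:chi}
1+\chi^2(P,P_0)=\E\prod_{i<j}(1+\theta\,\Phi_{ij}\Phi'_{ij}),\qquad \theta=\frac{2\rho\eps^2}{1-\rho/2}\le4\rho\eps^2\le1 .
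\end{equation}
We also use $\TV(P,P_0)\le\frac12\chi^2(P,P_0)^{1/2}$.

\begin{proof}[Proof of Lemma \ref{lem:low1}]
Let $g\ge0$ satisfy $2\cdot4^g\le k$. Use equal steps indexed by $(\sigma,u,w)\in\{\pm1\}\times\mathbb F_2^g\times\mathbb F_2^g$, and put
\[
\Phi_{ij}=\sigma_i\sigma_j(-1)^{u_i\cdot w_j+u_j\cdot w_i}.
\]
Let $S$ be a graph on $[n]$ whose adjacency matrix $M$ has rank $\mathrm{rk}(S)$ over $\mathbb F_2$. For uniform $x,y\in\mathbb F_2^n$ we have $\E(-1)^{x^\top My}=2^{-\mathrm{rk}(S)}$. So $\E\prod_{ij\in S}\Phi_{ij}$ equals $2^{-g\,\mathrm{rk}(S)}$ if all degrees of $S$ are even, and vanishes otherwise. Expanding \eqref{eq:chi},
\begin{equation}\label{eq:even}
\chi^2=\sum_{S\ne\emptyset\text{ even}}\theta^{|S|}\,4^{-g\,\mathrm{rk}(S)} .
\end{equation}
Put $\gamma=n\theta$. Every even graph is an edge-disjoint union of cycles, so $\chi^2\le\exp(\sum_{l\ge3}\gamma^l)-1$. This proves the lemma for bounded $k$.

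For large $k$, take $g$ as large as possible. Consider an even graph $S$ of rank $t$ with $v$ non-isolated vertices, so that $|S|\ge v$. Choose a set $I$ of $t$ linearly independent rows. By symmetry of $M$, the block $M_{II}$ is invertible and $M=M_{\cdot I}M_{II}^{-1}M_{I\cdot}$. Thus $S$ is determined by the edges that meet $I$. If there are $j$ such edges, then $|S|\ge\max(v,j)$. Counting the vertex set, the set $I$ and these edges gives
\[
\sum_{S\text{ even},\ \mathrm{rk}(S)=t}\theta^{|S|}\le\sum_{v\le n}\frac{(2n)^v}{v!}\sum_{j\ge0}\frac{(vt)^j}{j!}\,\theta^{\max(v,j)} .
\]
Let $y=t\wedge\theta^{-1}$. Since $1\le y\le1/\theta$, we have $\theta^{\max(v,j)}\le\theta^vy^{v-j}$. Also $vt/y\le v+\gamma t$. The inner sum is therefore at most $(\theta y)^ve^{vt/y}\le(e\theta t)^ve^{\gamma t}$, and the whole expression is at most $e^{(2e+1)\gamma t}\le e^{7\gamma t}$.

If $\gamma\le g/11$, then \eqref{eq:even} gives $\chi^2\le\sum_{t\ge1}2^{-gt}=1/(2^g-1)$. This is small for large $k$. As $g\ge c\log k$, the lemma follows.
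\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low2}]
Put $\ell=\log n$, $b=2n/q$ and $\beta_0=q\sqrt\ell/(8n^{3/2})$. Then
\begin{equation}\label{eq:par}
b\ge8\ell^4,\qquad \beta_0b^2\le\tfrac12,\qquad \beta_0^2nb^2=\ell/16 .
\end{equation}
We have $\theta\le\beta_0/2$, so $\beta:=\operatorname{artanh}\theta\le\beta_0$.

By a Chernoff bound, with probability $1-o(1)$ no label is used more than $b$ times on either side. Conditioning the prior on this event changes $P$ by $o(1)$ in total variation. It thus suffices to bound the expectation in \eqref{eq:chi} by $1+o(1)$, after restricting it to the event that both copies have this property.

\emph{Step 1: averaging over $V$ and $V'$.} Let the sides have sizes $n_1,n_2$. On the first side define the $q\times q$ matrix
\[
M_{aa'}=\sum_i\sigma_i\sigma_i'\,1\{z_i=a,\ z_i'=a'\},
\]
and define $\tilde M$ in the same way on the second. The absolute row and column sums of these matrices are at most $b$, so their operator norms are at most $b$. For $x=\pm1$ we have $1+\theta x=e^{\beta x}/\cosh\beta$. Hence the product in \eqref{eq:chi} equals
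\[
(\cosh\beta)^{-n_1n_2}\exp\big(\beta\,\mathrm{vec}(V)^\top J\,\mathrm{vec}(V')\big),\qquad J=M\otimes\tilde M .
\]
Since $\cosh x\le e^{x^2/2}$, replacing $V'$ and then $V$ by standard Gaussian matrices can only increase the expectation. Because $\beta\|J\|_\op\le1/2$, the expectation of the exponential is at most
\[
\det(I-\beta^2J^\top J)^{-1/2}\le\exp\Big(\tfrac12\beta^2\|M\|_F^2\|\tilde M\|_F^2+\tfrac12\beta^4\|M\|_{S_4}^4\|\tilde M\|_{S_4}^4\Big).
\]
Here $\|\cdot\|_F$ and $\|\cdot\|_{S_4}$ are the unnormalized Frobenius and Schatten $4$-norms.

Write $\|M\|_F^2=n_1+U$, and note that $|U|\le nb$. We have
\[
\|M\|_{S_4}^8\le\|M\|_\op^4(n_1+U)^2\le2n^2\|M\|_\op^4+2b^4U^2 .
\]
Now use $\log\cosh\beta\ge\beta^2/2-\beta^4/12$, the inequality $2xy\le x^2+y^2$, and \eqref{eq:par}. The average of the product over $V,V'$ is then at most $\exp(X+\tilde X+o(1))$, where
\[
X=\beta_0^2\big(n|U|+U^2\big)+\beta_0^4n^2\|M\|_\op^4
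\]
and $\tilde X$ is its analogue for the second side. The two sides are independent. Let $\mathcal E$ be the event that both labelings of the first side use each label at most $b$ times. It remains to show that $\E[1_{\mathcal E}e^X]\le1+o(1)$.

\emph{Step 2: exponential moments of $U$.} Put $\tau=2\beta_0^2nb=\ell/(8b)$. We claim that
\begin{equation}\label{eq:U}
\E[1_{\mathcal E}e^{tU}]\le e^{C\ell^2}\qquad\text{for }|t|\le2\tau .
\end{equation}
Let $N_{aa'}$ be the number of vertices with $(z_i,z_i')=(a,a')$. Given the labels, the expectation of $e^{tU}$ is $\prod_{a,a'}\varphi(N_{aa'})$. Here $\varphi(j)=\E\exp(t(S_j^2-j))$, and $S_j$ is a sum of $j$ independent signs. The function $\varphi$ is nondecreasing because $S_j^2-j$ is a martingale. Also $\varphi(0)=\varphi(1)=1$, and $\varphi(j)\le1+t^2j^4e^{|t|j^2}$.

On $\mathcal E$ we may replace $N_{aa'}$ by $N_{aa'}\wedge\lfloor b\rfloor$. Multinomial counts are negatively associated \citep{jp}. The expectation of a product of nonnegative nondecreasing functions of distinct counts is therefore at most the product of the expectations. With $\nu=n/q^2\le1$ we have $\p(N_{aa'}\ge j)\le\nu^j/j!$, and so
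\[
\E\,\varphi(N_{aa'}\wedge\lfloor b\rfloor)\le1+t^2\sum_{2\le j\le b}\frac{j^4\,(\nu e^{|t|j})^j}{j!} .
\]
Observe that $e^{|t|b}\le n^{1/4}\le q^{1/2}$ and $\nu/b=1/(2q)$. By convexity, for $j\le b$,
\[
\nu e^{|t|j}\le\nu\big(1+(j/b)q^{1/2}\big)\le1+jq^{-1/2}.
\]
Apply this bound to $j-2$ of the $j$ factors. For the remaining two, use $\nu^2e^{2|t|j}\le\nu^2e^j$. Since $j!\ge(j/e)^j$, the sum is at most
\[
\nu^2\sum_{j\ge2}j^4\big(e^2/j+e^2q^{-1/2}\big)^j\le C\nu^2
\]
for large $n$. Multiplying over the $q^2$ pairs $(a,a')$ gives the bound $\exp(Ct^2q^2\nu^2)\le\exp(Ct^2b^2)$, which proves \eqref{eq:U}.

\emph{Step 3: conclusion.} Let $\mathcal G$ be the event that $|U|\le b\ell^{3/2}$ and $\|M\|_\op^2\le b\ell^{5/2}$. On $\mathcal G$, \eqref{eq:par} gives
\[
X\le\ell^{5/2}/b+\ell^4/n+\ell^7/b^2=o(1).
\]
By \eqref{eq:U} with $t=\pm\tau$, we have $\p(\mathcal E,\,|U|>b\ell^{3/2})\le2\exp(C\ell^2-\ell^{5/2}/8)$.

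Given the labels, $M$ is a matrix Rademacher series. On $\mathcal E$ its variance parameter, which is the largest number of times a label is used, is at most $b$. The inequality of \citet{tropp} for rectangular series then gives $\p(\mathcal E,\,\|M\|_\op\ge x)\le2qe^{-x^2/(2b)}$. Hence $\p(\mathcal E\cap\mathcal G^c)\le e^{-c\ell^{5/2}}$ for large $n$.

Finally, $X\le\tau|U|+\ell^2$ everywhere on $\mathcal E$. By the Cauchy--Schwarz inequality and \eqref{eq:U},
\[
\E[1_{\mathcal E\cap\mathcal G^c}\,e^X]\le e^{\ell^2}\big(\E[1_{\mathcal E}e^{2\tau|U|}]\big)^{1/2}\,\p(\mathcal E\cap\mathcal G^c)^{1/2}\le e^{C\ell^2-c\ell^{5/2}}=o(1).\qedhere
\]
\end{proof}

\subsection{Proofs of Auxiliary Lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Symmetrizing $F$ leaves $\ip FE$ unchanged and increases neither norm. For symmetric $F$ we have $\ip FE=\omega\sum_{i<j}F_{ij}(A_{ij}-\rho\Theta_{ij})$. The summands are independent, centred and bounded by $\omega\|F\|_\infty$, and their total variance is at most $\omega\|F\|^2$. Apply Bernstein's inequality with failure probability $2e^{-14H}$ and take a union bound.
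\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
Choose $W'\in\mathcal W_k$ with $\|W-W'\|^2\le e_k(W)^2+1/n$, and let $\Theta'_{ij}=W'(\xi_i,\xi_j)$ for all $i,j$. Then $\Theta'\in\mathcal B_k$ and $\E\|\Theta-\Theta'\|^2\le e_k(W)^2+2/n$. Let $p$ be the step sizes of $W'$ and $\hat p$ their empirical counterparts. A maximal coupling of $p$ and $\hat p$ gives $\delta_2(\Theta',W')^2\le\|\hat p-p\|_{\ell^1}$, whose mean is at most $\sqrt{k/n}$. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
The upper bound follows from a maximal coupling. For the lower bound, fill $B$ symmetrically with independent fair bits. Let $f,g:[k]\to[k]$, and let $t\ge1$ be the larger of the numbers of points that they move. By symmetry, suppose that $f$ moves $t$ points.

At least $t(k-1)$ ordered pairs $(a,b)$ have $f(a)\ne a$ and $\{f(a),g(b)\}\ne\{a,b\}$. Keep at least half of them, so that the unordered pairs $\{a,b\}$ are distinct, and draw an arc from each $\{a,b\}$ to $\{f(a),g(b)\}$. The resulting digraph has no loops and has out-degrees at most one. Deleting one arc from each cycle leaves a forest with at least $t(k-1)/4\ge tk/5$ arcs.

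Along a forest, the events $B_{ab}\ne B_{f(a)g(b)}$ are independent and have probability $1/2$. By Hoeffding's inequality, at least $tk/20$ of them occur, except with probability $e^{-tk/40}$. There are at most $k^{6t}$ pairs $(f,g)$ for each $t$. So for large $k$ some $B$ has at least $tk/20$ disagreements for every $(f,g)$.

Any coupling of $u$ and $p$ is the law of $(a,f(a))$, where $a$ is uniform and $f$ is an independent random map. Take $g$ to be an independent copy of $f$. The cost of the coupling is
\[
\p(B_{ab}\ne B_{f(a)g(b)})\ge\tfrac1{20}\p(f(a)\ne a)\ge\tfrac1{40}\|p-u\|_{\ell^1}.\qedhere
\]
\end{proof}

\end{document}
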